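\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\usepackage[centering,margin=1in]{geometry}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\cR}{\mathcal{R}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[theo]{Example}
\newtheorem{defi}[theo]{Definition}

\theoremstyle{remark}
\newtheorem{rems}[theo]{Remarks}

\title{Formal root polynomials without twisted braid relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For the hyperbolic formal group law, Lenart and Zainoulline showed that formal root polynomials compute the expansion of a Weyl group element in the Demazure and push-pull bases, and are therefore independent of a reduced word. Their proof depends on the explicit twisted braid relations in types $A_2$, $B_2$, and $G_2$. We give a short, self-contained proof which uses no braid relation and no rank two calculation. It consists of one induction on the length of a word, based on deleting a letter and comparing degrees.
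\end{abstract}

\maketitle

\section{Introduction}

The localizations of equivariant Schubert classes at torus fixed points are given by subword formulas, due to Andersen-Jantzen-Soergel and Billey \cite{AJS,Bi} in cohomology, and to Graham and Willems \cite{Gr,Wi} in $K$-theory. Lenart and Zainoulline extended these formulas to the hyperbolic formal group law. Their main theorem \cite[Theorem~4.4]{LZ} identifies the coefficients of a {\em formal root polynomial} with those of a group element $\delta_w$ in the Demazure basis $\{X_{I_v}\}$, or in the push-pull basis $\{Y_{I_v}\}$. For later developments, see \cite{CZZ,SZZ,LZeZ}.

The difficulty in this theorem is to show that any product of the Demazure elements $X_i$ expands in the basis $\{X_{I_v}\}$ with {\em constant} coefficients, rather than power series. In \cite{LZ} this is deduced from the twisted braid relations of \cite[Prop.~6.8]{HMSZ}, which are worked out separately for each rank two root system and must then be evaluated at the hyperbolic law. The relation of type $G_2$ involves two sums of nine fractions each, which were evaluated with computer assistance, see \cite[\S4]{Le}. Alternatively, one can change variables as in \cite[\S5]{LZZ} and appeal to the braid relations for Demazure-Lusztig operators \cite{Lu}. The work then lies in those relations, which can be checked by direct calculation, as in \cite{NN}, or derived from the structure theory of affine Hecke algebras, as in \cite[Ch.~4]{Ma}.

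In this paper we show that the subword expansion of $\delta_w$ itself forces the coefficients to be constant. We compare the expansions given by two reduced words for $w$, with their leading terms removed. Modulo the variable $x_\beta$ attached to an inversion $\beta$, both become $\delta_{s_\beta w}$. So their difference is divisible by each such $x_\beta$, and its degree leaves room only for a constant multiple of the product of these variables. The only relation between the $X_i$ that we use is the quadratic one.

We retain from \cite{LZ} the subword expansion, which we reprove, and the final comparison of coefficients. The closest precedent for avoiding a case analysis is Stembridge's type-independent proof of the Yang-Baxter relations for the additive law \cite{St}. In the Hecke algebra, where the braid relations hold by definition, a uniform approach suggested by work of Kato is mentioned in \cite[Remark~1]{NN}. Combining divisibility by roots with a degree bound is a familiar device in GKM theory \cite{GKM} and in the study of stable bases \cite{SZZ}. Here it is used to produce the relations between the $X_i$.

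Section~\ref{background} fixes the notation. In Section~\ref{frpp} we recall the root polynomials and prove that the coefficients mentioned above are constant. In Section~\ref{coeff} we deduce the theorem.

\section{Background}\label{background}

We follow the conventions of \cite{LZ}, and use only standard facts about root systems and reduced words.

\subsection{The hyperbolic formal group algebra}
Let $\Phi$ be a finite reduced crystallographic root system, with simple roots $\alpha_1,\ldots,\alpha_n$, simple reflections $s_i$, Weyl group $W$, and weight lattice $\Lambda=\bigoplus_i\zz\omega_i$. The {\em hyperbolic formal group law} is
\[
F(x,y)=\frac{x+y-\mu_1xy}{1+\mu_2xy}\,.
\]
Its coefficient ring $R$ is $\zz[\mu_1,\mu_2]$ or, more generally, any commutative ring with chosen elements $\mu_1,\mu_2$. The {\em formal group algebra} \cite{CPZ} is $S=R[[x_{\omega_1},\ldots,x_{\omega_n}]]$, with elements $x_\lambda$ for $\lambda\in\Lambda$ determined by $x_0=0$ and $x_{\lambda+\nu}=F(x_\lambda,x_\nu)$. It carries the action $w(x_\lambda)=x_{w\lambda}$ of $W$, and the $R$-algebra involution $*x_\lambda=x_{-\lambda}$.

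Let $Q$ be obtained from $S$ by inverting all $x_\alpha$, $\alpha\in\Phi$. As usual, these are assumed not to be zero divisors, so that $S\subseteq Q$; this is automatic for $R=\zz[\mu_1,\mu_2]$. The equation $F(x_\alpha,x_{-\alpha})=0$ gives
\begin{equation}\label{inverse}
x_{-\alpha}=\frac{-x_\alpha}{1-\mu_1x_\alpha}\,,\qquad \frac1{x_\alpha}+\frac1{x_{-\alpha}}=\mu_1\,.
\end{equation}
For $\beta\in\Phi$ we have $x_{\lambda+\beta}=F(x_\lambda,x_\beta)\equiv x_\lambda$ modulo $x_\beta S$. Since $s_\beta\lambda-\lambda\in\zz\beta$, it follows that
\begin{equation}\label{reflect}
x_{s_\beta\lambda}\equiv x_\lambda \pmod{x_\beta S}\,.
\end{equation}
We write $x_{\pm i}:=x_{\pm\alpha_i}$, and $x_N:=\prod_{\beta\in N}x_\beta$ for $N\subseteq\Phi^+$. The inversion set of $w$ is $N(w):=\Phi^+\cap w\Phi^-$.

\subsection{The Demazure and push-pull elements}
The {\em twisted group algebra} $Q_W$ is the free left $Q$-module with basis $\{\delta_w\}_{w\in W}$ and product $q\delta_w\cdot q'\delta_{w'}=q\,w(q')\,\delta_{ww'}$. It contains the elements
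\[
X_i:=\frac1{x_i}(\delta_{s_i}-1)\,,\qquad Y_i:=\frac1{x_{-i}}+\frac1{x_i}\delta_{s_i}\,.
\]
By \eqref{inverse}, we have
\begin{equation}\label{square}
Y_i=X_i+\mu_1\,,\qquad X_i^2=-\Big(\frac1{x_i}+\frac1{x_{-i}}\Big)X_i=-\mu_1X_i\,.
\end{equation}

For a word $I=(i_1,\ldots,i_l)$, put $X_I:=X_{i_1}\cdots X_{i_l}$ and $Y_I:=Y_{i_1}\cdots Y_{i_l}$. Choose a reduced word $I_v$ for each $v\in W$. Multiplying out, we see that each of $X_{I_v}$ and $Y_{I_v}$ equals $x_{N(v)}^{-1}\delta_v$ plus a $Q$-linear combination of the $\delta_u$ with $u<v$ in Bruhat order. So $\{X_{I_v}\}$ and $\{Y_{I_v}\}$ are bases of the left $Q$-module $Q_W$, and there are unique expansions
\[
\delta_w=\sum_{v\le w}b^X_{w,I_v}X_{I_v}=\sum_{v\le w}b^Y_{w,I_v}Y_{I_v}
\]
with coefficients in $Q$. We set these coefficients equal to $0$ for $v\not\le w$.

\section{Formal root polynomials and their properties}\label{frpp}

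\subsection{Definition and basic facts}
Let $I=(i_1,\ldots,i_l)$ be a word for $w=s_{i_1}\cdots s_{i_l}$, not necessarily reduced. Its {\em roots} are
\[
\beta_k:=s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k}\,,\qquad k\in[l]:=\{1,\ldots,l\}\,.
\]
If $I$ is reduced, they list $N(w)$ without repetition.

\begin{defi}[\cite{LZ}]
For $I$ reduced, the {\em formal root polynomials} are the following ordered products in $S\otimes_RQ_W$, where $y_\lambda:=x_\lambda\otimes1$ and $X_i,Y_i$ lie in the second factor:
\[
\cR^X_I:=\prod_{k=1}^l(1+y_{-\beta_k}X_{i_k})\,,\qquad
\cR^Y_I:=\prod_{k=1}^l(1-y_{\beta_k}Y_{i_k})\,.
\]
The {\em normalizing parameter} is the unit of $S$ given by
\[
\theta_w:=\prod_{\beta\in N(w)}\frac{-x_{-\beta}}{x_\beta}=\prod_{\beta\in N(w)}\frac1{1-\mu_1x_\beta}\,.
\]
\end{defi}

By \eqref{inverse} and \eqref{square}, we have $1-y_\beta Y_i=(1-\mu_1y_\beta)(1+y_{-\beta}X_i)$. Hence
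\begin{equation}\label{xy}
\cR^X_I=(\theta_w\otimes1)\,\cR^Y_I\,.
\end{equation}

For $E\subseteq[l]$, let $I|E$ be the subword of $I$ in the positions $E$, and let $m_E:=\prod_{k\in E}x_{\beta_k}$. The next lemma is \cite[Lemma~3.3]{LZ} in expanded form, for arbitrary words.

\begin{lem}\label{subword}
For any word $I$ for $w$, of length $l$, we have
\[
\delta_w=\sum_{E\subseteq[l]}m_E\,X_{I|E}\,.
\]
\end{lem}

\begin{proof}
This follows by induction on $l$ from $\delta_{ws_i}=\delta_w(1+x_iX_i)=\delta_w+x_{w\alpha_i}\delta_wX_i$.
\end{proof}

\subsection{A degree bound}

\begin{lem}\label{degree}
Let $R=\zz[\mu_1,\mu_2]$ and $N\subseteq\Phi^+$, and let $f$ be an $R$-linear combination of the monomials $x_A$ with $A\subseteq N$. If $f\in x_\beta S$ for every $\beta\in N$, then $f\in R\,x_N$.
\end{lem}

\begin{proof}
Choose $a,b\in\cc$ algebraically independent over $\mathbb{Q}$, and embed $R$ in $\cc$ by $\mu_1=a+b$, $\mu_2=-ab$. We use the well-known exponential of $F$, rescaled to
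\[
\varepsilon(t):=\frac{e^t-1}{ae^t-b}\,.
\]
It satisfies $F(\varepsilon(t),\varepsilon(u))=\varepsilon(t+u)$. Indeed, after multiplication by $(ae^t-b)(ae^u-b)$, the numerator and denominator of the left side become $(a-b)(e^{t+u}-1)$ and $(a-b)(ae^{t+u}-b)$. As $\varepsilon'(0)\ne0$, setting $x_\lambda=\varepsilon(\lambda)$ embeds $S$ in $\cc[[\omega_1,\ldots,\omega_n]]$. Consider
\[
g:=f\prod_{\beta\in N}(ae^\beta-b)\,,\qquad d:=\prod_{\beta\in N}(e^\beta-1)\,.
\]
The monomial $x_A$ contributes $\prod_{\beta\in A}(e^\beta-1)\prod_{\beta\in N\setminus A}(ae^\beta-b)$ to $g$. So $g$ and $d$ are polynomials over $\zz[a,b]$ in the independent variables $z_i:=e^{\alpha_i}$, and their total degrees satisfy $\deg g\le\deg d$.

By hypothesis, $g$ vanishes on the hyperplane $\beta=0$, for each $\beta\in N$. Being conjugate to a simple root, $\beta$ belongs to a $\zz$-basis of the root lattice. Taking the exponentials of this basis as variables, we see that $e^\beta-1$ is a prime of $\cc[z_1^{\pm1},\ldots,z_n^{\pm1}]$ which divides $g$. Distinct positive roots are not proportional, so they give non-associate primes. Thus $g=cd$ for a Laurent polynomial $c$. Since $d$ has constant term $\pm1$, no $z_i$ divides $d$, and so $c$ is a polynomial. By the degree bound, $c\in\cc$. Hence $f=c\,x_N$.

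The constant terms in $g=cd$ show that $c\in\zz[a,b]$. Since $f$ and $x_N\ne0$ are power series over $R$, the equation $f=c\,x_N$ shows that $c$ lies in the fraction field of $R$. So $c$ is a symmetric polynomial in $a,b$ with integer coefficients, that is, $c\in R$.
\end{proof}

\subsection{Products of Demazure elements}
We now prove the statement which replaces the twisted braid relations.

\begin{prop}\label{constant}
For any choice of the reduced words $I_v$, and any word $I$ of length $l$, the element $X_I$ is an $R$-linear combination of the $X_{I_v}$ with $\ell(v)\le l$.
\end{prop}

\begin{proof}
We may assume that $R=\zz[\mu_1,\mu_2]$, because specializing $\mu_1,\mu_2$ induces a homomorphism of twisted group algebras which preserves the $X_i$. We use induction on $l$, for all choices of the $I_v$ at once. The case $l=0$ is trivial.

Suppose first that $I$ is a reduced word for $w$. Put $N:=N(w)$ and $M:=\bigoplus_{\ell(v)<l}S\,X_{I_v}$. By Lemma~\ref{subword},
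\begin{equation}\label{proper}
P_I:=\delta_w-x_NX_I=\sum_{E\subsetneq[l]}m_E\,X_{I|E}\,.
\end{equation}
By induction, each $X_{I|E}$ in this sum lies in $M$ and has coordinates in $R$. So $P_I\in M$, and its coordinates are $R$-linear combinations of the $x_A$ with $A\subseteq N$.

Let $\beta=\beta_k\in N$. Deleting the $k$th letter of $I$ gives a word for $s_\beta w$, whose roots are
\[
\beta_1,\ldots,\beta_{k-1},\,s_\beta\beta_{k+1},\ldots,s_\beta\beta_l\,.
\]
Modulo $x_\beta M$, the terms of \eqref{proper} with $k\in E$ vanish. By \eqref{reflect}, the remaining ones are congruent, term by term, to those of Lemma~\ref{subword} for the shortened word. Therefore
\[
P_I\equiv\delta_{s_\beta w}\pmod{x_\beta M}\qquad\mbox{for all }\beta\in N\,.
\]
All this applies to $I_w$ as well. Hence every coordinate of
\[
P_{I_w}-P_I=x_N\,(X_I-X_{I_w})
\]
satisfies the hypotheses of Lemma~\ref{degree}, and so lies in $R\,x_N$. Canceling $x_N$, we find that $X_I-X_{I_w}$ is an $R$-linear combination of the $X_{I_v}$ with $\ell(v)<l$.

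Now let $I=(I',i)$ be any word of length $l$. For each $v$, choose a reduced word $J_v$, ending in $i$ whenever $vs_i<v$. By induction, $X_I=X_{I'}X_i$ is an $R$-linear combination of the products $X_{J_v}X_i$ with $\ell(v)<l$. If $vs_i<v$, such a product equals $-\mu_1X_{J_v}$, by \eqref{square}. Otherwise the word $(J_v,i)$ is reduced. So only reduced words of length at most $l$ occur, and these have already been treated.
\end{proof}

\begin{example}
In type $A_2$, let $I=(1,2,1)$ and $I_w=(2,1,2)$. Then
\[
P_{I_w}-P_I=(x_1+x_2-\mu_1x_1x_2-x_{\alpha_1+\alpha_2})(X_2-X_1)\,.
\]
The proof says that the first factor is a constant multiple of $x_1x_2x_{\alpha_1+\alpha_2}$. The constant is $\mu_2$, and we recover the relation $X_1X_2X_1-X_2X_1X_2=\mu_2(X_2-X_1)$. The values of such constants are not needed below.
\end{example}

\section{The coefficients of formal root polynomials}\label{coeff}

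Both $\{1\otimes X_{I_v}\}$ and $\{1\otimes Y_{I_v}\}$ are bases of the left $S\otimes_RQ$-module $S\otimes_RQ_W$. For a reduced word $I$, the {\em formal Kostant polynomials} $K^X(I_v,I)$ and $K^Y(I_v,I)$ in $S\otimes_RQ$ are defined by
\[
\cR^X_I=\sum_vK^X(I_v,I)\,X_{I_v}\,,\qquad \cR^Y_I=\sum_vK^Y(I_v,I)\,Y_{I_v}\,.
\]
We identify $S$ with $S\otimes1\subseteq S\otimes_RQ$. This is legitimate because the multiplication map to $Q$ sends $f\otimes1$ to $f$.

\begin{theo}[Lenart-Zainoulline]\label{mainthm}
Let $I$ be any reduced word for $w$. For all $v\in W$, the elements $b^X_{w,I_v}$, $b^Y_{w,I_v}$, $K^X(I_v,I)$, and $K^Y(I_v,I)$ lie in $S$, and
\[
b^Y_{w,I_v}=*\big(\theta_w\,K^Y(I_v,I)\big)\,,\qquad b^X_{w,I_v}=*K^X(I_v,I)\,.
\]
In particular, $K^X(I_v,I)$, $K^Y(I_v,I)$, $\cR^X_I$, and $\cR^Y_I$ are the same for all reduced words $I$ for $w$.
\end{theo}

\begin{proof}
Substituting $Y_i=X_i+\mu_1$ and applying Proposition~\ref{constant}, we see that $Y_{I_v}-X_{I_v}$ is an $R$-linear combination of the $X_{I_u}$ with $\ell(u)<\ell(v)$. So the two bases have the same $R$-span. Thus, for $Z=X$ or $Z=Y$, Proposition~\ref{constant} allows us to write $X_{I|E}=\sum_vc^Z_{E,v}Z_{I_v}$ with $c^Z_{E,v}\in R$. We insert this in
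\[
\delta_w=\sum_Em_E\,X_{I|E}\qquad\mbox{and}\qquad \cR^X_I=\sum_E(*m_E)\otimes X_{I|E}\,.
\]
The first identity gives $b^Z_{w,I_v}=\sum_Ec^Z_{E,v}m_E\in S$. Since the constants $c^Z_{E,v}$ pass through the tensor sign and are fixed by $*$, the second gives
\[
\cR^X_I=\sum_v(*b^Z_{w,I_v})\otimes Z_{I_v}\,.
\]
For $Z=X$, this says that $K^X(I_v,I)=*b^X_{w,I_v}$. For $Z=Y$, by \eqref{xy}, it says that $\theta_wK^Y(I_v,I)=*b^Y_{w,I_v}$. The remaining claims follow, because $\theta_w$ is a unit of $S$, and neither $\theta_w$ nor $b^Z_{w,I_v}$ involves $I$.
\end{proof}

\begin{rems}
(1) The finiteness of $W$ plays no role above. The same proof applies to the real roots of a Kac-Moody root system, with the root lattice and its basis of simple roots in place of $\Lambda$ and the $\omega_i$. Root polynomials in this setting appear in \cite[\S7]{CZZ}.

(2) In a separate result \cite[Theorem~3.10]{LZ}, it is shown that independence of reduced words forces an arbitrary formal group law $F$ to be hyperbolic, provided that some $s_is_j$ has order $3$. The twisted braid relation can be dropped from that argument too. Put $p=y_{\alpha_i}$, $q=y_{\alpha_j}$, and $Z=-Y$ (for $\cR^X$, put $p=y_{-\alpha_i}$, $q=y_{-\alpha_j}$, and $Z=X$). Equality of the root polynomials for $(i,j,i)$ and $(j,i,j)$ reads
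\[
(p+q-F(p,q))(Z_i-Z_j)+pq\,(Z_i^2-Z_j^2)+pq\,F(p,q)(Z_iZ_jZ_i-Z_jZ_iZ_j)=0\,.
\]
The coefficient of $\delta_{s_i}$ in $Z_i-Z_j$ is a unit of $Q$, so $p+q-F(p,q)=A\,pq+B\,pq\,F(p,q)$ for some $A,B\in Q$. As in \cite{LZ}, one now needs $p,q$ to be independent variables. This holds, for instance, if $3$ is not a zero divisor in $R$, since their linear parts have a $2\times2$ minor equal to $3$. Then $F(x,y)=(x+y-Axy)/(1+Bxy)$, and the coefficients of $xy$ and $x^2y$ show that $A,B\in R$.
\end{rems}

\end{document}
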